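\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{exple}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\an}{{\mathrm{an}}}

\begin{document}

\title{A short proof of the Hasse principle for Rost motives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Borovoi, Semenov and Zhykhovich, the Chow motive of a quadric over a number field has a binary direct summand of a given type as soon as it has one over every completion. We give a short proof, in which the summand is obtained by descent from a single completion.
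\end{abstract}

\maketitle

\section{Introduction}

The Chow motive of a projective quadric reflects the splitting behavior of the underlying quadratic form. Its Tate summands record the Witt index. The next smallest summands are the binary ones, and the basic examples are the motives that Rost \cite{Ro98} attached to Pfister forms.

Over a number field, the Hasse--Minkowski theorem shows that Tate summands can be detected over the completions. Borovoi, Semenov and Zhykhovich \cite{BSZ} proved the same for binary summands. The purpose of this article is to simplify their proof, which is the only one known to us.

All quadratic forms below are non-degenerate, and all Chow groups $\Ch$ and Chow motives have coefficients in $\F_2$, with the conventions of \cite{EKM}. We write $M(q)$ for the motive of the quadric $q=0$; it is zero if $\dim q\le1$. A motive is \emph{binary of type $(a,b)$}, where $a\le b$, if it becomes $\F_2(a)\oplus\F_2(b)$ over an algebraic closure. For a place $v$ of a number field $F$, the subscript $v$ denotes extension of scalars to the completion $F_v$.

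\begin{mainthm}[\cite{BSZ}; Theorem~\ref{main} below]
Let $q$ be a quadratic form over a number field $F$, and let $a\le b$ be integers. If $M(q_v)$ has a direct summand of type $(a,b)$ for each place $v$ of $F$, then so does $M(q)$.
\end{mainthm}

The proof in \cite{BSZ} constructs a Pfister form $\pi$ and an auxiliary form $p=f\otimes\pi$. One theorem of Vishik \cite{Vi04} finds a twist of the Rost motive of $\pi$ in $M(p)$, and a second one moves it to $M(q)$. The second theorem requires an equivalence between conditions on the Witt indices of $p$ and $q$ over all extensions of $F$. This is established by expanding the local anisotropic dimensions into alternating sums of powers of $2$. When $\pi$ is $2$-fold, its construction also takes a case-by-case computation of Hasse invariants and the existence theorem for forms with prescribed localizations.

Our starting point is that the required summand is already given over a completion, so it only has to be brought down to $F$. For this it suffices that $q$ become isotropic enough once $\pi$ is split (Section~\ref{s:down}). That is a single inequality, which is obtained locally by a short induction (Section~\ref{s:local}) and globally by the Hasse--Minkowski theorem (Section~\ref{s:global}). Neither of Vishik's theorems is needed, and the alternating sums, the computation of Hasse invariants and the existence theorem disappear as well. The motivic results that we quote are Rost's two decompositions \eqref{isotr} and \eqref{neighbor} and the standard consequences of his nilpotence theorem. The proof in \cite{BSZ} rests on these too.

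We keep from \cite{BSZ} the idea of approximating $q$ by an odd-dimensional multiple of a global $n$-fold Pfister form, the choice of this form for $n\ne2$, and the passage to the discriminant extension for $n=1$. The descent is a variant of the going-down arguments of Vishik \cite[Theorem~4.15]{Vi04}, Karpenko \cite[Proposition~4.6]{Ka10} and De Clercq \cite[Theorem~1]{DC13}. The method of lifting a correspondence from a generic fiber, transposing, and lifting again is taken from there. Our hypotheses differ from theirs, and we prove the version that we need in full.

\section{Binary summands over local fields}\label{s:local}

We begin with three known facts, valid over any field of characteristic different from $2$. For a form $q$, or its class in the Witt ring, let $\|q\|$ be the dimension of the anisotropic part $q_\an$. Throughout the article we write $\dim q=D+2$, so that $D$ is the dimension of the quadric.

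First, every endomorphism of the motive of a quadric has a power that is a projector, and the Krull--Schmidt principle holds for such motives. Both statements follow from Rost nilpotence; see \cite[Corollaries~2.2 and~2.6]{Ka13}.

Second, if $q$ has Witt index $j$, then by \cite[Proposition~2]{Ro98} or \cite[Example~66.7]{EKM}
\begin{equation}\label{isotr}
M(q)\simeq T(q)\oplus M(q_\an)(j),\quad\text{where}\quad T(q)=\bigoplus_{i=0}^{j-1}\bigl(\F_2(i)\oplus\F_2(D-i)\bigr).
\end{equation}
Since $\|q\|=D-2(j-1)$, each summand $\F_2(i)$ of $T(q)$ satisfies
\begin{equation}\label{tate}
\|q\|\le|D-2i|.
\end{equation}

Third, an anisotropic $n$-fold Pfister form $\pi$ with $n\ge1$ has a Rost motive $R(\pi)$. It is indecomposable of type $(0,2^{n-1}-1)$, and $R(\pi)_E\simeq R(\pi_E)$ for every extension $E$ over which $\pi$ stays anisotropic. If $\varphi\perp\varphi'$ is similar to $\pi$ and $\dim\varphi-\dim\varphi'=2j>0$, then
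\begin{equation}\label{neighbor}
M(\varphi)\simeq\Bigl(\,\bigoplus_{i=0}^{j-1}R(\pi)(i)\Bigr)\oplus M(\varphi')(j).
\end{equation}
These results are due to Rost; see \cite[Section~4]{Ro98} and \cite[Theorem~7.1]{KM02}. For $n=1$ one simply has $R(\pi)=M(\pi)$.

Now let $K$ be a completion of a number field. If $K$ is non-archimedean, an anisotropic form over $K$ has dimension at most $4$, and in dimension $4$ it is a Pfister form \cite[63:17--63:19]{OM}. Hence $I^3(K)=0$ unless $K=\R$, where $I(K)$ is the ideal of even-dimensional forms in the Witt ring $W(K)$.

\begin{prop}\label{local}
Let $q$ be a form over $K$, and let $M$ be a direct summand of $M(q)$ of type $(a,b)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $M$ is isomorphic to a direct summand of $T(q)$;
\item[(ii)] $M\simeq R(\pi)(a)$ for an anisotropic Pfister form $\pi$, and there is an odd-dimensional form $f$ such that
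\[
\|q-f\pi\|\le\min(D-2a,\;2b-D).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The bound in (ii) does not change when $(D,a,b)$ is replaced by $(D-2j,a-j,b-j)$. So by \eqref{isotr} and the Krull--Schmidt principle it is enough to show that, for anisotropic $q$ of dimension at least $2$, every indecomposable summand $M$ of $M(q)$ is binary and satisfies (ii). We use induction on $\dim q$.

We can write $q\perp q'\simeq\lambda\tau$, where $\lambda\in K^*$, $\tau$ is an anisotropic Pfister form, and $\dim q-\dim q'=2j>0$. Indeed, if $K=\R$, then $q$ is definite, and we take for $\tau$ the sum of $2^e$ squares, where $2^{e-1}<\dim q\le2^e$. Otherwise we take $q'=\langle\det q\rangle$ if $\dim q=3$, and $q'=0$ if $\dim q$ is $2$ or $4$. By \eqref{neighbor} there are two possibilities for $M$.

Suppose that $M\simeq R(\tau)(a)$ with $0\le a<j$. Then $2b=2a+\dim\tau-2$, so
\[
D-2a=\dim q'+2(j-1-a),\qquad 2b-D=\dim q'+2a.
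\]
Both numbers are at least $\dim q'=\|q-\lambda\tau\|$, and (ii) holds with $\pi=\tau$ and $f=\langle\lambda\rangle$.

Suppose that $M$ is a summand of $M(q')(j)$. Then $\dim q'\ge2$, so $K=\R$. By induction $M\simeq R(\pi)(a)$, and $\|q'-f'\pi\|$ satisfies the required bound for some odd-dimensional $f'$. The Pfister forms $\pi$ and $\tau$ are sums of squares, and
\[
\dim\pi=2(b-a+1)<2\dim q'<\dim\tau.
\]
Hence $\tau=g\pi$ with $g$ even-dimensional. The form $f=\lambda g\perp-f'$ has odd dimension, and $q-f\pi=-(q'-f'\pi)$ in $W(K)$.
\end{proof}

\section{Construction of a global Pfister form}\label{s:global}

Here $F$ denotes a number field. The Hasse--Minkowski theorem \cite[Theorem~66:1]{OM}, applied to the anisotropic part of a form $\varphi$ over $F$, says that
\begin{equation}\label{hm}
\|\varphi\|=\max_v\|\varphi_v\|.
\end{equation}
We also use weak approximation, in the form that $F^*$ has elements with any prescribed signs at the real places.

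A classical consequence of \eqref{hm} is that the classes of quaternion algebras form a subgroup of the Brauer group of $F$. We recall the reason. Given two quaternion algebras, the difference of their norm forms on the pure quaternions has dimension $6$ and determinant $-1$. It is therefore isotropic at every place, and so over $F$. Thus the two ternary forms represent a common value $-x\ne0$. The algebras can then be written as $(x,y)$ and $(x,y')$, and their product is equivalent to $(x,yy')$.

\begin{prop}\label{global}
Let $q$ be a form over $F$, and let $n\ge1$ and $0\le c<2^{n-1}$ be integers. Suppose that for each place $v$ we are given an $n$-fold Pfister form $\pi^v$, possibly hyperbolic, and an odd-dimensional form $f^v$ over $F_v$ such that
\[
\|q_v-f^v\pi^v\|\le c.
\]
Then there is an $n$-fold Pfister form $\pi$ over $F$ such that $\pi_v\simeq\pi^v$ for all $v$, and $\|q_L\|\le c$ for every extension $L/F$ over which $\pi$ is hyperbolic.
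\end{prop}

\begin{proof}
Since $\dim f^v$ is odd, we have $f^v\pi^v\equiv\pi^v$ modulo $I^{n+1}(F_v)$.

If $n=1$, then $q_v=f^v\pi^v$ in $W(F_v)$, so $q_v$ and $\pi^v$ have the same discriminant. Take $\pi=\langle1,-d\rangle$, where $d$ is the discriminant of $q$. Then $\pi_v\simeq\pi^v$ for all $v$. Hence $q$ is hyperbolic over every completion of the number field $F(\sqrt d)$, and by \eqref{hm} over $F(\sqrt d)$ itself. This field embeds in $L$, which settles the case $n=1$.

If $n=2$, then $q_v$ differs from $\pi^v$ by an element of $I^3(F_v)$ and a form of dimension at most $1$. So $q_v$ and $\pi^v$ have the same Clifford invariant, that is, the Brauer class of the Clifford algebra in even dimension and of its even part in odd dimension \cite[Chapter~V, \S3]{Lam}. The Clifford invariant of $q$ is a product of quaternion classes, hence the class of one quaternion algebra. Let $\pi$ be the norm form of that algebra. A $2$-fold Pfister form is determined by its Clifford invariant, so $\pi_v\simeq\pi^v$ for all $v$.

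If $n\ge3$, take $\pi=\langle1,t\rangle\otimes\langle1,1\rangle^{\otimes(n-1)}$, where $t\in F^*$ is positive at exactly those real places at which $\pi^v$ is anisotropic. Again $\pi_v\simeq\pi^v$ for all $v$, since at a non-real place both forms are hyperbolic.

To finish the proof for $n\ge2$, choose a diagonal form $f$ over $F$ of large odd dimension, with signs such that $f_v$ and $f^v$ have the same signature at each real place. Then $(f_v-f^v)\pi^v=0$ in $W(F_v)$ for every $v$: the first factor vanishes if $v$ is real, and otherwise the product lies in $I^3(F_v)=0$. Now \eqref{hm} gives $\|q-f\pi\|\le c$. As $q_L=(q-f\pi)_L$ in $W(L)$, we get $\|q_L\|\le c$.
\end{proof}

\section{Going down for Rost motives}\label{s:down}

Now $F$ may be any field of characteristic different from $2$. Fix an anisotropic $n$-fold Pfister form $\pi$ over $F$, where $n\ge1$. Let $Z$ be the quadric of a subform of $\pi$ of dimension $2^{n-1}+1$. It is an integral variety of dimension $m=2^{n-1}-1$. Over $F(Z)$ the form $\pi$ is isotropic, hence hyperbolic.

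The \emph{multiplicity} of $\gamma\in\Ch_m(Z\times Z)$ is the element of $\F_2$ defined by $(\mathrm{pr}_1)_*\gamma=\mult(\gamma)[Z]$. It does not change under field extensions. By the projection formula,
\begin{equation}\label{deg}
\deg\gamma_*(z)=\mult(\gamma)\deg z
\end{equation}
for every zero-cycle $z$ on $Z$ over any extension of $F$. In particular, the multiplicity of a composition is the product of the multiplicities. We denote the transpose of $\gamma$ by $\gamma^t$.

By \eqref{neighbor} with $j=1$, we have $R(\pi)=(Z,\rho)$ for a projector $\rho$. Over an algebraic closure, the complementary summand involves only Tate motives $\F_2(i)$ with $0<i<m$. There $\rho$ therefore acts as the identity on $\Ch_0$ and $\Ch_m$, so $\mult(\rho)=\mult(\rho^t)=1$.

\begin{lem}[cf.\ {\cite[\S2]{Ka13}}]\label{mult}
For every $\gamma\in\Ch_m(Z\times Z)$ we have $\mult(\gamma)=\mult(\gamma^t)$. If this value is $1$, then $\rho\gamma\rho$ is an automorphism of $R(\pi)$.
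\end{lem}

\begin{proof}
Some power of $\rho\gamma\rho$ is a projector. It equals $0$ or $\rho$, because $R(\pi)$ is indecomposable. In the first case both multiplicities are $0$. In the second case both are $1$, and $\rho\gamma\rho$ is an automorphism.
\end{proof}

\begin{prop}\label{down}
Let $q$ be a form over $F$, let $a$ be an integer, and put $b=a+m$. Suppose that
\begin{enumerate}
\item $\|q_{F(Z)}\|\le\min(D-2a,\;2b-D)$;
\item for some extension $E/F$, the form $\pi_E$ is anisotropic and $R(\pi_E)(a)$ is a direct summand of $M(q_E)$.
\end{enumerate}
Then $R(\pi)(a)$ is a direct summand of $M(q)$.
\end{prop}

\begin{proof}
Let $X$ be the quadric of $q$, and let $i$ be $a$ or $D-b$. Consider the maps
\begin{equation}\label{onto}
\Ch_{m+i}(Z\times X)\longrightarrow\Ch_i(X_{F(Z)})\longrightarrow\Ch_i(X_{E(Z)}).
\end{equation}
The first is restriction to the generic fiber, and it is onto because a cycle can be extended by taking its closure. By (1), the Witt index of $q_{F(Z)}$ exceeds $i$. So in the decomposition \eqref{isotr} of $M(q_{F(Z)})$ only the Tate motives contribute to $\Ch_i$, over $F(Z)$ as well as over $E(Z)$. Hence the second map is also onto. The composite sends $\alpha$ to $\alpha_*(z)$, where $z$ is the generic point of $Z$, viewed as a rational point over $E(Z)$.

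By (2) there are correspondences
\[
\iota\in\Ch_{m+a}(Z_E\times X_E),\qquad\sigma\in\Ch_{D-a}(X_E\times Z_E)
\]
with $\sigma\iota=\rho_E$. Note that $D-a=m+(D-b)$. The surjectivity of \eqref{onto} gives $\alpha\in\Ch_{m+a}(Z\times X)$ and $\beta\in\Ch_{D-a}(X\times Z)$, both defined over $F$, such that
\[
\alpha_*(z)=\iota_*(z),\qquad(\beta^t)_*(z)=(\sigma^t)_*(z).
\]
Working over $E$, and using \eqref{deg} and Lemma~\ref{mult} for $\pi_E$ alternately, we obtain
\[
\mult(\sigma\iota)=\mult(\sigma\alpha)=\mult(\alpha^t\sigma^t)=\mult(\alpha^t\beta^t)=\mult(\beta\alpha).
\]
The left-hand side is $\mult(\rho)=1$. By Lemma~\ref{mult}, this time over $F$, the composite
\[
R(\pi)(a)\xrightarrow{\ \alpha\rho\ }M(q)\xrightarrow{\ \rho\beta\ }R(\pi)(a)
\]
is an automorphism, and the proposition follows.
\end{proof}

\section{Proof of the main theorem and a corollary}

\begin{thm}\label{main}
Let $q$ be a quadratic form over a number field $F$, and let $a\le b$ be integers. Suppose that $M(q_v)$ has a direct summand $M^v$ of type $(a,b)$ for each place $v$. Then $M(q)$ has a direct summand of type $(a,b)$, which is either $\F_2(a)\oplus\F_2(b)$ or a twist of a Rost motive.
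\end{thm}

\begin{proof}
By \eqref{hm} there is a place $w$ at which $q_w$ has the same Witt index as $q$. Apply Proposition~\ref{local} to $M^w$. In case (i), the motive $\F_2(a)\oplus\F_2(b)$ is a summand of $T(q_w)$, hence of $T(q)$, and we are done.

So assume that (ii) holds at $w$. Then $b-a=2^{n-1}-1$ for some $n\ge1$, and the numbers $D-2a$ and $2b-D$ are non-negative. Their sum is $2^n-2$, so their minimum $c$ satisfies $0\le c<2^{n-1}$.

At each place $v$ there are now an $n$-fold Pfister form $\pi^v$ and an odd-dimensional form $f^v$ with $\|q_v-f^v\pi^v\|\le c$. If $M^v$ satisfies (ii), we take the forms given there; the Pfister form is $n$-fold because $b-a$ determines its dimension. If $M^v$ satisfies (i), then $\|q_v\|\le c$ by \eqref{tate}, and we take $\pi^v$ hyperbolic and $f^v=\langle1\rangle$.

Let $\pi$ be the form given by Proposition~\ref{global}. Then $\pi_w\simeq\pi^w$ is anisotropic, $M^w\simeq R(\pi_w)(a)$, and $\|q_L\|\le c$ whenever $\pi_L$ is hyperbolic. Thus Proposition~\ref{down} applies with $E=F_w$, and $R(\pi)(a)$ is a direct summand of $M(q)$.
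\end{proof}

We also recover the description of binary summands obtained in \cite{BSZ}.

\begin{cor}
If $q$ is a form over a number field and $M$ is an indecomposable binary direct summand of $M(q)$, then $M$ is isomorphic to a twist of a Rost motive.
\end{cor}

\begin{proof}
Let $M$ have type $(a,b)$, and let $M'$ be the summand of the same type given by Theorem~\ref{main}. If $M\not\simeq M'$, then $M\oplus M'$ is a summand of $M(q)$ by the Krull--Schmidt principle. This is impossible: by \eqref{isotr}, over an algebraic closure $\F_2(i)$ occurs in $M(q)$ at most once if $2i\ne D$, and twice if $2i=D$. So $M\simeq M'$. Being indecomposable, $M'$ is a twist of a Rost motive.
\end{proof}

\begin{exple}
The last example of \cite{BSZ} concerns an $11$-dimensional form $q$ whose signatures take the absolute values $11$ and $7$. Its motive has summands of types $(3,6)$ and $(1,8)$. For the first type $n=3$ and $c=3$, and at the real places the inequality $\|q_v-f^v\pi^v\|\le c$ amounts to $|11-8|\le3$ and $|7-8|\le3$. So $\pi$ is the sum of eight squares. For the second type $n=4$ and $c=7$, and the inequality amounts to $|11-16|\le7$ and $|7-0|\le7$. So $\pi$ is anisotropic exactly at the real places where $q$ is definite.
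\end{exple}

\begin{thebibliography}{KM02}

\bibitem[BSZ]{BSZ}
M.~Borovoi, N.~Semenov, M.~Zhykhovich, \emph{Hasse principle for Rost motives}, Int. Math. Res. Not. \textbf{2021}, no.~6, 4231--4254; arXiv:1711.04356.

\bibitem[DC13]{DC13}
C.~De Clercq, \emph{A going down theorem for Grothendieck Chow motives}, Q. J. Math. \textbf{64} (2013); arXiv:1001.0645.

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem[Ka10]{Ka10}
N.~Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by J.-P.~Tignol, Doc. Math., Extra Volume Suslin (2010), 371--392.

\bibitem[Ka13]{Ka13}
N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. reine angew. Math. \textbf{677} (2013), 179--198; arXiv:0904.2844.

\bibitem[KM02]{KM02}
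N.~Karpenko, A.~Merkurjev, \emph{Rost projectors and Steenrod operations}, Doc. Math. \textbf{7} (2002), 481--493.

\bibitem[Lam]{Lam}
T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., 2005.

\bibitem[OM]{OM}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. \textbf{117}, Springer, 1963.

\bibitem[Ro98]{Ro98}
M.~Rost, \emph{The motive of a Pfister form}, preprint, 1998.

\bibitem[Vi04]{Vi04}
A.~Vishik, \emph{Motives of quadrics with applications to the theory of quadratic forms}, in: Geometric methods in the algebraic theory of quadratic forms, Lecture Notes in Math. \textbf{1835}, Springer, 2004, 25--101.

\end{thebibliography}

\end{document}
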